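\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bN}{\mathbf N}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Dc}{D_{\mathrm{cris}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Selmer companion modular forms]{$p^r$-Selmer companion modular forms:\\ the exact condition at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jha, Majumdar and Shekhar gave sufficient conditions for two newforms of weight $k$, congruent modulo $\pi^r$, to have isomorphic $\pi^r$-Bloch-Kato Selmer groups for all quadratic and critical twists. We replace their hypotheses at $p$ by an explicit condition which is necessary and sufficient for the congruence to identify these groups over every number field in which $p$ and the bad primes split completely. This covers ordinary forms of every weight, apart from a doubly anomalous case, and non-ordinary forms of level prime to $p$ and weight $k\le p+1$. The levels need not be equal or square-free, and the twists may have any order prime to $p$. The non-ordinary condition involves $a_p/p$ and corrects the earlier comparison at $p$. We also construct congruent newforms of weight $p+1$, with the same local conditions away from $p$, whose Selmer groups over $\Q$ have different orders for every quadratic twist ramified at $p$.
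\end{abstract}
\maketitle

\section*{Introduction}

The $p^r$-Selmer group of an elliptic curve lies in the cohomology of its $p^r$-torsion, but the local conditions which cut it out are defined using the curve itself. Mazur and Rubin \cite{MR1} found conditions under which a congruence between two curves forces the Selmer groups of all their quadratic twists to agree. Jha, Majumdar and Shekhar \cite{JMS} took up the question for modular forms. Let $p$ be an odd prime and $\pi$ a uniformizer of a $p$-adic field of coefficients.

\begin{defn}[\cite{JMS}]
Newforms $f_1,f_2$ of weight $k$ are \emph{$\pi^r$-Selmer companion} if the $\pi^r$-Bloch-Kato Selmer groups over $\Q$ of $(f_1\otimes\chi)(-j)$ and $(f_2\otimes\chi)(-j)$ are isomorphic whenever $\chi^2=1$ and $0\le j\le k-2$.
\end{defn}

Their main theorem \cite[Theorem 3.10]{JMS} starts from an isomorphism $\Phi$ between the two Galois representations modulo $\pi^r$. It assumes a common square-free tame level, equal to the residual conductor, and a condition on the nebentypus. At $p$ it requires $p>2k-3$ and some further conditions for ordinary forms, and $p\ge k$ for non-ordinary forms.

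In this article we determine what is really needed at $p$. The answer (Theorem \ref{main}) is a congruence in $\mathbb P^1$. Take, for instance, quadratic twists, trivial nebentypus and levels prime to $p$. For ordinary forms there is no condition, in any weight, unless the unit roots $\alpha_i$ are congruent modulo $\pi$ to some $\zeta=\pm1$. In that case, if $k\not\equiv2\pmod{p-1}$, the condition is
\[
[\alpha_1-\zeta:pj]\equiv[\alpha_2-\zeta:pj]\pmod{\pi^r}\qquad\text{for }0<j\le k-2,\ \ \tfrac{p-1}2\mid j .
\]
For non-ordinary forms with $k\le p+1$ there is no condition if $p\ge 2k-3$. Otherwise the condition is
\begin{equation}\label{ap}
[a_p(f_1):p]\equiv[a_p(f_2):p]\pmod{\pi^r}.
\end{equation}
These conditions are necessary and sufficient for $\Phi$ to identify the Selmer groups over all number fields in which $p$ and the bad primes split completely. Away from $p$ we use a hypothesis (H), stated in \S\ref{sel}, which is weaker than that of \cite{JMS}. Here is a sample consequence.

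\begin{corollary}\label{cor}
Let $f_i\in S_k(\Gamma_0(N_i))$, $i=1,2$, be newforms with $p\nmid N_1N_2$, whose Galois representations are isomorphic modulo $\pi^r$ and satisfy {\rm(H)} for quadratic twists. They are $\pi^r$-Selmer companion in each of the following cases:
\begin{enumerate}
\item they are ordinary, $a_p(f_i)\not\equiv\pm1\pmod\pi$, and $k$ is arbitrary;
\item they are non-ordinary, $k\le p+1$, and \eqref{ap} holds;
\item $p>2k-3$.
\end{enumerate}
\end{corollary}

One would like the congruence and (H) to suffice in all weights. This is false, even for abstract isomorphism over $\Q$. For every prime $p\ge5$ inert in $\Q(\sqrt{-7})$ we give counterexamples of weight $p+1$ (Theorem \ref{counter}).

\begin{rem}\label{correction}
Theorem \ref{main} contains \cite[Theorem 3.10]{JMS}, except for non-ordinary forms with $k\le p\le 2k-5$. In that range the proof in \cite{JMS} asserts that $\Phi$ identifies the local conditions at $p$ without \eqref{ap}. Proposition \ref{ss} and Example \ref{weightp} show that this assertion is incorrect. The forms in that example do not satisfy the conductor hypothesis of \cite{JMS}, which plays no role at $p$. So they refute the proof, but we do not know whether the abstract isomorphism over $\Q$ stated there holds in this range.
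\end{rem}

For crystalline twists of small weight, the local conditions were compared by Dummigan-Stein-Watkins \cite{DSW} and Iovita-Marmora \cite{IM}. Min \cite{Min} compares them in any weight up to a bounded power of $p$, assuming a congruence of $F$-gauges. For symplectic self-dual representations of rank two, Burungale-Kobayashi-Nakamura-Ota \cite{BKNO} describe them by epsilon constants. The prime $2$ is studied in \cite{AJS}. The twists responsible for \eqref{ap} are neither crystalline nor self-dual.

As in \cite{MR1,JMS}, we argue one prime at a time. In the ordinary case we compute the Bloch-Kato condition directly, without passing through Greenberg's condition. In the non-ordinary case we use explicit Wach modules of the kind constructed by Berger \cite{Be2} and Berger-Li-Zhu \cite{BLZ}. They turn Iwasawa cohomology classes into measures on $\Z_p$ and the dual exponential into an integral. We find all relations among the relevant integrals; this is an integral counterpart of the description of the image of the Coleman maps by Lei-Loeffler-Zerbes \cite{LLZ}. For certain ramified twists the integral vanishes modulo $\pi$, much as Mazur-Tate elements do in the work of Pollack-Weston \cite{PW}. We show that it equals $a_p$ times one linear form plus $p$ times another, the two being independent modulo $\pi$. This is the source of \eqref{ap}.

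In \S\ref{prelim} we fix notation and deal with the primes other than $p$. Ordinary forms are treated in \S\ref{secord} and non-ordinary forms in \S\ref{secss}. The main theorem is proved in \S\ref{secmain}, and \S\ref{secex} contains the examples.

\section{Preliminaries}\label{prelim}

\subsection{Notation and set up}
Fix an odd prime $p$ and an integer $n\ge2$ prime to $p$. We shall twist by characters of order dividing $n$; the setting of \cite{JMS} is $n=2$. Put
\[
e=(p-1)/\gcd(n,p-1).
\]
Let $f_1,f_2$ be newforms of the same weight $k\ge2$, of levels $N_i$ and nebentypus $\epsilon_i$. Let $L/\Q_p$ be a finite extension containing their coefficients and $\mu_n$, with ring of integers $O$, uniformizer $\pi$, residue field $\F$ and valuation $v(p)=1$. A bar denotes reduction modulo $\pi$. Two points of $\mathbb P^1(L)=\mathbb P^1(O)$ are \emph{congruent modulo $\pi^r$} if they have the same image in $\mathbb P^1(O/\pi^r)$.

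We write $G_\ell\supset I_\ell$ for decomposition and inertia groups, $\kappa$ for the cyclotomic character and $\omega$ for the Teichm\"uller character. The Hodge-Tate weight of $\kappa$ is $1$. A number field is \emph{split} if every prime dividing $pN_1N_2$ splits completely in it. In particular $\Q$ is split.

\subsection{Galois representations}
Let $T_i$ be a stable $O$-lattice in the representation attached to $f_i$, normalized so that $\det T_i=\epsilon_i\kappa^{k-1}$. We fix $r\ge1$ and an isomorphism of $O[G_\Q]$-modules
\[
\Phi:T_1/\pi^r\longrightarrow T_2/\pi^r .
\]
A \emph{twist} over a number field or local field $F$ is a pair $(j,\chi)$ with $0\le j\le k-2$ and $\chi:G_F\to\mu_n$. Given a twist, we put $W_i=T_i\otimes\chi\kappa^{-j}$ and identify $W_1/\pi^r$ with $W_2/\pi^r$ through $\Phi$.

\subsection{The Selmer groups}\label{sel}
Let $W$ be a lattice as above and $w$ a finite place of a number field $F$. Let $H^1_f(F_w,W)$ be the preimage of the Bloch-Kato subspace $H^1_f(F_w,W\otimes L)$, and let $\cF_w(W)$ be its image in $H^1(F_w,W/\pi^r)$. Set
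\[
S_\BK(F,W/\pi^r)=\{c\in H^1(F,W/\pi^r):\ c_w\in\cF_w(W)\text{ for all }w\}.
\]
By \cite[Lemma 1.3.8]{Ru} this is the Selmer group of $(W\otimes L/O)[\pi^r]$ used in \cite{JMS}. Under local duality \cite[Proposition 3.8]{BK}, \cite[Proposition 1.4.3]{Ru},
\begin{equation}\label{dual}
\cF_w(W)^\perp=\cF_w(W^*(1)).
\end{equation}
Our hypothesis away from $p$ is the following.

\medskip
\noindent{\bf(H)} For every prime $\ell\ne p$ dividing $N_1N_2$ and every twist over $\Q_\ell$, either (a) $\operatorname{rank}W_i^{I_\ell}=\dim\overline W_i^{I_\ell}$ for $i=1,2$, or (b) $H^0(\Q_\ell,\overline W_1)=0$.
\medskip

Condition (a) says that $W_i$ and $\overline W_i$ have the same conductor at $\ell$. Thus for $n=2$, hypotheses (1) and (2) of \cite[Theorem 3.10]{JMS} imply (H), by \cite[Proposition 2.2]{JMS}. Condition (a) also holds when $I_\ell$ acts on both $T_i$ through finite groups of order prime to $p$, whatever power of $\ell$ divides the levels.

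\begin{lemma}\label{away}
Assume {\rm(H)}. For every split field $F$, every twist over $F$ and every $w\nmid p$, we have $\cF_w(W_1)=\cF_w(W_2)$. This group is $H^1_{\rm ur}(F_w,W_1/\pi^r)$ in case {\rm(a)} and zero in case {\rm(b)}.
\end{lemma}

\begin{proof}
If $w\nmid N_1N_2$ then (a) holds at $w$, since $\chi$ has order prime to $p$. Put $A=W_i\otimes L/O$. In case (a), $A^{I_w}$ is divisible. Then $H^1_{\rm ur}(F_w,A)$ is divisible, so it is the image of $H^1_f(F_w,W_i\otimes L)$ \cite[Lemma 1.3.5]{Ru}. Moreover $H^1(I_w,A[\pi^r])\to H^1(I_w,A)$ is injective. Hence $\cF_w(W_i)$, the preimage of $H^1_{\rm ur}(F_w,A)$, is the unramified subgroup. In case (b), $H^0(F_w,A)=0$. So $H^1_f(F_w,W_i\otimes L)=0$ and $H^1(F_w,W_i)$ is torsion-free.
\end{proof}

\section{Ordinary forms}\label{secord}

In this section both $f_i$ are ordinary at $p$, and $p$ may divide the levels. Cohomology is that of $G_p$. There is an exact sequence
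\[
0\to T_i'\to T_i\to T_i''\to0
\]
of $G_p$-lattices, where $T_i''$ has rank one and unramified character $\lambda_i$. Choose a Frobenius element $\sigma\in G_p$ with $\kappa(\sigma)=1$, and an element $\tau$ of wild inertia with $\kappa(\tau)=1+p$. They generate the maximal abelian pro-$p$ quotient $\Z_p^2$ of $G_p$. The unit root of $f_i$ is $\alpha_i=\lambda_i(\sigma)$.

For a twist over $\Q_p$, the characters of $W_i''$ and of $(W_i')^*(1)$ are
\[
\xi_i=\lambda_i\chi\kappa^{-j},\qquad \xi_i^*=\lambda_i\epsilon_i^{-1}\chi^{-1}\kappa^{j+2-k}.
\]
Call $f_i$ \emph{doubly anomalous} if $\bar\xi_i=\bar\xi_i^*=1$ for some twist. Equivalently, $\bar\alpha_i^n=1$ and $\bar\lambda_i^2=\bar\epsilon_i\bar\omega^{k-2}$ on $G_p$. If $p\nmid N_i$, this forces $k\equiv2\pmod{p-1}$. We assume:

\medskip
\noindent{\bf[$p$-ord]} Both forms are ordinary. Either neither is doubly anomalous, or $k=2$ and $p\nmid N_1N_2$.
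\medskip

Then $\xi_i\ne1$ and $\xi_i^*\neq1$. Indeed, otherwise $\alpha_i$ is a root of unity. By Deligne's bound and \cite[Theorem 4.6.17]{Miy}, this requires $k=2$, $p\,\|\,N_i$ and $\lambda_i^2=\epsilon_i|_{G_p}$. But then $\xi_i\xi_i^*=1$, so $f_i$ is doubly anomalous.

For a character $\xi\neq1$ of $G_p$ with $\bar\xi=1$, put
\[
d(\xi)=[\xi(\sigma)-1:\xi(\tau)-1]\in\mathbb P^1(L).
\]
The ordinary criterion is as follows.

\medskip
\noindent{\bf(P-ord)} We have $\Phi(T_1'/\pi^r)=T_2'/\pi^r$, and for every twist over $\Q_p$,
\[
d(\xi_1)\equiv d(\xi_2)\ \text{ if }\bar\xi_1=1,\qquad d(\xi_1^*)\equiv d(\xi_2^*)\ \text{ if }\bar\xi^*_1=1\pmod{\pi^r}.
\]

\begin{rem}\label{explicit}
The first requirement is automatic if $\overline T_1'$ is ramified. If $p\nmid N_1N_2$, the second is explicit, because $\chi\omega^{-j}$ can be unramified exactly when $e\mid j$. Let $(u_1,u_2)$ be either $(\alpha_1,\alpha_2)$ or $(\alpha_1/\epsilon_1(p),\alpha_2/\epsilon_2(p))$. The requirement is that whenever $u_1\equiv\zeta\pmod\pi$ with $\zeta\in\mu_n$,
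\[
[u_1-\zeta:pj]\equiv[u_2-\zeta:pj]\pmod{\pi^r}\qquad(0<j\le k-2,\ e\mid j).
\]
\end{rem}

\begin{lemma}\label{tors}
For $\xi\ne1$, let $t(\xi)\subset H^1((O/\pi^r)(\xi))$ be the image of $H^1(O(\xi))_{\rm tors}$. If $\bar\xi\ne1$ then $t(\xi)=0$. If $\xi_1\equiv\xi_2\pmod{\pi^r}$ are nontrivial and $\bar\xi_1=1$, then $t(\xi_1)=t(\xi_2)$ if and only if $d(\xi_1)\equiv d(\xi_2)\pmod{\pi^r}$.
\end{lemma}

\begin{proof}
The torsion subgroup is the image of $H^0((L/O)(\xi))$, which vanishes if $\bar\xi\neq1$. Otherwise it is generated by the cocycle $c=(\xi-1)/\pi^s$, with $s$ maximal such that $c$ is integral. Every coboundary is a multiple of $c$. Hence the cocycles modulo $\pi^r$ with class in $t(\xi)$ are exactly the multiples of $c$. They factor through $\Z_p^2$, so they are determined by their values at $\sigma$ and $\tau$. Finally, $(c(\sigma),c(\tau))$ is a primitive vector representing $d(\xi)$.
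\end{proof}

\begin{proposition}\label{ord}
Assume {\rm[$p$-ord]}. Then $\cF_p(W_1)=\cF_p(W_2)$ for every twist over $\Q_p$ if and only if {\rm(P-ord)} holds.
\end{proposition}

\begin{proof}
Drop the index $i$ for the moment and put $V=W\otimes L$. The Hodge-Tate weight of $V'$ is positive and that of $V''$ is not. Since $\xi,\xi^*\ne1$, both $V'$ and $V''$ have $H^0=H^2=0$. By the dimension formula \cite[Corollary 3.8.4]{BK}, $H^1_f(V')=H^1(V')$ and $H^1_f(V)$ are lines. Thus $H^1_f(V)$ is the kernel of $H^1(V)\to H^1(V'')$, and
\begin{equation}\label{pre}
H^1_f(W)\text{ is the preimage of }H^1(W'')_{\rm tors}.
\end{equation}

Suppose first that $\Phi$ does not respect the lines. It then induces a nonzero map $u:T_1'/\pi^r\to T_2''/\pi^r$, so $\overline T_1'$ has character $\bar\lambda_2$. Take $j=0$ and $\chi$ unramified with $\bar\xi_2\ne1$. As $\bar\xi_2\ne1,\bar\omega$, the functor $H^1$ is exact and faithful on finite modules all of whose constituents are $\bar\xi_2$. So $u$ induces a nonzero map on $H^1$. Also $H^1(W_1')\to H^1(W_1'/\pi^r)$ is onto. By \eqref{pre}, the image of $\cF_p(W_1)$ in $H^1(W_2''/\pi^r)$ is nonzero, whereas that of $\cF_p(W_2)$ lies in $t(\xi_2)=0$. The local conditions therefore differ.

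Now suppose that $\Phi$ respects the lines, and fix a twist. If $\bar\xi_i^*\ne1$, then $H^2(W_i')=0$. So $H^1(W_i')\to H^1(W_i'/\pi^r)$ is onto, and $H^1(W_i)\to H^1(W_i'')$ is onto, as is the corresponding map for the modules modulo $\pi^r$. By \eqref{pre}, $\cF_p(W_i)$ is the full preimage of $t(\xi_i)$ under this last surjection. Hence the local conditions agree if and only if $t(\xi_1)=t(\xi_2)$. If $\bar\xi_i\ne1$, we apply this to $W_i^*(1)$ and use \eqref{dual}: they agree if and only if $t(\xi_1^*)=t(\xi_2^*)$. With Lemma \ref{tors}, this settles all twists except those with $\bar\xi_i=\bar\xi_i^*=1$.

For such a twist we have $k=2$, $p\nmid N_1N_2$ and $\chi$ unramified. Then $d(\xi_i)=d(\xi_i^*)=[1:0]$, so (P-ord) imposes nothing. The $W_i$ are crystalline with weights $0,1$, and their local conditions agree by Fontaine-Laffaille theory \cite[Lemma 4.5]{BK}; this is the case $k=2$ of \cite[Lemma 3.6]{JMS}.
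\end{proof}

\section{Non-ordinary forms}\label{secss}

Cohomology is again that of $G_p$. We put $h=k-1$ and assume:

\medskip
\noindent{\bf[$p$-ss]} Both forms are non-ordinary, $p\nmid N_1N_2$, and $k\le p+1$.

\subsection{Wach modules}
Identify $\Gamma=\mathrm{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$ with $\Z_p^\times$ by $\kappa$. The ring $O[[X]]$ has the usual operators $\varphi(X)=(1+X)^p-1$, $\gamma(X)=(1+X)^{\kappa(\gamma)}-1$, and the left inverse $\psi$ of $\varphi$. Put $q=\varphi(X)/X$ and $t=\log(1+X)$.

We have $q/p=u+X^{p-1}/p$ with $u\in1+X\Z_p[X]$, so
\[
(q/p)^h\equiv u^h+(h/p)X^{p-1}\pmod{X^p}.
\]
As $h\le p$, this is congruent modulo $X^h$ to a unit of $\Z_p[[X]]$. Dividing $q^h$ by that unit, we obtain
\[
Q\in q^h\,\Z_p[[X]]^\times,\qquad Q\equiv p^h\pmod{X^h}.
\]
For $a\in\pi O$ and $b\in O^\times$, let $\bN$ be the free $O[[X]]$-module with basis $\nu_1,\nu_2$. Define $\varphi:\bN\to\bN[1/q]$ by
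\[
(\nu_1,\nu_2)=(\varphi\nu_1,\varphi\nu_2)P,\qquad P=\begin{pmatrix}0&1\\-bQ&a\end{pmatrix}.
\]
Both $P$ and $q^hP^{-1}$ are integral, and are strictly upper triangular modulo $(\pi,X)$.

\begin{lemma}\label{wach}
There is a unique continuous semilinear action of $\Gamma$ on $\bN$ which commutes with $\varphi$ and fixes $\nu_1,\nu_2$ modulo $X^h$. Modulo $\pi^r$, it depends only on $(a,b)$ modulo $\pi^r$.
\end{lemma}

\begin{proof}
If $\gamma$ has matrix $1+X^hZ$, commutation with $\varphi$ means
\[
Z=X^{-h}\big(P^{-1}\gamma(P)-1\big)+q^hP^{-1}\varphi(Z)\gamma(P).
\]
The first term is integral, since $P^{-1}\gamma(P)=\mathrm{diag}(\gamma(Q)/Q,1)$. The second is a topologically nilpotent operator applied to $Z$. So there is a unique solution, given by a geometric series, over $O$ and over each $O/\pi^r$. Uniqueness gives the cocycle relation and the series gives continuity.
\end{proof}

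Thus $\bN$ is a Wach module. By \cite[\S III.4]{Be2} it is the Wach module of a lattice $T(a,b)$ in a crystalline representation $V$. We have $\Dc(V)=\bN/X\bN$, with $\mathrm{Fil}^i$ the image of $\{z:\varphi z\in q^i\bN\}$. The formula for $\varphi$ shows that $\mathrm{Fil}^{1-h}=\mathrm{Fil}^0$ is spanned by $\nu_1+a\nu_2$, and that $\varphi^{-1}$ has characteristic polynomial
\begin{equation}\label{hecke}
Y^2-aY+bp^h .
\end{equation}
So $V$ has weights $0,h$. As $v(a)>0$, these weights and \eqref{hecke} determine $V$. The reduction of $T(a,b)$ equals that of $T(0,b)$, which has inertial characters $\omega_2^h,\omega_2^{ph}$, with $\omega_2$ fundamental of level two (see \cite{BLZ}). It is absolutely irreducible because $p+1\nmid h$. Hence all lattices in $V$ are homothetic, and by \cite{Sc},
\[
T_i|_{G_p}\cong T(a_p(f_i),\epsilon_i(p)).
\]
An unramified twist replaces $(a,b)$ by $(ua,u^2b)$ for a unit $u$.

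\begin{lemma}\label{rigid}
If $T(a_1,b_1)/\pi^r\cong T(a_2,b_2)/\pi^r$, then $(a_1,b_1)\equiv(a_2,b_2)\pmod{\pi^r}$. Every such isomorphism is a scalar multiple of the one given by Lemma \ref{wach}.
\end{lemma}

\begin{proof}
The second statement follows from the first by Schur's lemma. Determinants give $b_1\equiv b_2$. Suppose $a_1-a_2=\pi^s\delta$ with $1\le s<r$ and $\delta$ a unit. On \'etale $(\varphi,\Gamma)$-modules the isomorphism has a matrix $U$ with $P_2U=\varphi(U)P_1$. By Schur's lemma we may scale it so that $U\equiv1+\pi^sZ\pmod{\pi^{s+1}}$, with $Z$ a matrix over $\F((X))$. The diagonal entries of the equation give, over $\F((X))$,
\[
Z_{21}+bQ\varphi(Z_{12})=0,\qquad -bQZ_{12}-\varphi(Z_{21})=\delta .
\]
So $z=\delta+Z_{21}$ satisfies
\[
z-\delta=(Q/\varphi(Q))\,\varphi^2(z).
\]
In particular $z\ne0$. If $z$ has $X$-adic order $m$, the right side has order $p^2m-(p-1)^2h$. For $m\le0$ this is less than $m$, which is impossible. For $m>0$ it must be zero, so $p^2\mid h$, which is also impossible.
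\end{proof}

\subsection{Iwasawa cohomology and measures}
Let $T=T(a,b)$, let $D(T)$ be its \'etale $(\varphi,\Gamma)$-module, and put $M=D(T)^{\psi=1}$. By Fontaine's theorem \cite[\S II]{CC}, the complex $\psi-1:D(T)\to D(T)$ computes Iwasawa cohomology. As $\overline T$ is absolutely irreducible, $H^2_{\rm Iw}$ vanishes. So for a generator $\gamma$ and any character $\eta:\Gamma\to O^\times$,
\begin{equation}\label{control}
M/\pi^r=D(T/\pi^r)^{\psi=1},\qquad M/(\gamma-\eta(\gamma))=H^1(T\eta^{-1}).
\end{equation}
The last module is free of rank two, and its quotient by $\pi^r$ is $H^1(T\eta^{-1}/\pi^r)$.

Since $V$ has non-negative weights and no trivial quotient, $M=\bN^{\psi=1}$ \cite[Theorem A.3]{Be1}. For $z=z_1\nu_1+z_2\nu_2\in\bN$ we have
\begin{equation}\label{z}
z=z_2\,\varphi\nu_1+(az_2-bQz_1)\,\varphi\nu_2 .
\end{equation}
Therefore $z\in M$ if and only if
\begin{equation}\label{psi}
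z_1=\psi z_2,\qquad z_2-a\psi z_2+b\psi(Q\psi z_2)=0 .
\end{equation}
Let $\mu_z$ be the measure on $\Z_p$ with $\int(1+X)^x\,d\mu_z=z_2$, and write $\langle C,z\rangle=\int C\,d\mu_z$.

Let $\cC$ be the module of $O$-valued functions on $\Z_p$ which are polynomial of degree $<h$ on each coset of $p\Z_p$. By Mahler's theorem, integration identifies $O[[X]]/\varphi(X)^h$ with the $O$-dual of $\cC$. Extend functions on $\Z_p^\times=\Gamma$ by zero, and put
\[
y(x)=\frac{x\,\omega(x)^{-1}-1}{p}\quad(x\in\Z_p^\times),\qquad E_m(x)=\mathbf 1_{p\Z_p}(x)\,(x/p)^m .
\]
Since $h\le p$, the functions $E_m$ and $\omega^iy^m$, for $0\le m<h$ and $i$ modulo $p-1$, form a basis of $\cC$. By \eqref{z} and Lemma \ref{wach}, $\langle C,\gamma z\rangle=\langle C(\kappa(\gamma)x),z\rangle$ for $C\in\cC$.

\begin{lemma}\label{relations}
For $0\le m<h$ put $c_m=a-p^m-bp^{h-1-m}$ and $R_m=\kappa^m-c_mE_m\in\cC$. A linear form $\cC\to O$ equals $\langle\,\cdot\,,z\rangle$ for some $z\in M$ if and only if it kills every $R_m$.
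\end{lemma}

\begin{proof}
Let $z\in\bN$ with $z_1=\psi z_2$. The $m$-th moment of the measure attached to $z_1$ is $\langle E_m,z\rangle$. In the formula
\[
\varphi\psi(Qz_1)=p^{-1}\sum_{\zeta^p=1}(Qz_1)(\zeta(1+X)-1),
\]
the terms with $\zeta\ne1$ vanish modulo $X^h$. So $\varphi\psi(Qz_1)\equiv p^{h-1}z_1\pmod{X^h}$, and the $m$-th moment of $\psi(Qz_1)$ is $p^{h-1-m}\langle E_m,z\rangle$ for $m<h$. The $m$-th moment of $z_2-a\psi z_2+b\psi(Q\psi z_2)$ is therefore $\langle R_m,z\rangle$. By \eqref{psi} this proves necessity.

Conversely, represent a linear form killing the $R_m$ by some $z_2\in O[[X]]$, and put $z=\psi(z_2)\nu_1+z_2\nu_2$. The computation above gives $\psi z-z\in X^h\bN$. On $X^h\bN$ the matrix of $\varphi$ is $q^hP^{-1}$, so $z'=\sum_{s\ge0}\varphi^s(\psi z-z)$ converges in $X^h\bN$. Then $z-\varphi z'$ is fixed by $\psi$. By \eqref{z}, its $\nu_2$-coordinate is congruent to $z_2$ modulo $\varphi(X)^h$.
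\end{proof}

\begin{corollary}\label{indep}
Regard elements of $\cC$ as linear forms on $M/\pi$.
\begin{enumerate}
\item Each $E_m$, $0\le m<h$, is nonzero.
\item If $\omega^i$ is zero, then either $i\equiv m\pmod{p-1}$ with $1\le m\le h-2$, or $h=1$ and $i\equiv0$.
\item For $1\le m\le h-2$, the forms $E_m$ and $\omega^my$ are linearly independent.
\end{enumerate}
\end{corollary}

\begin{proof}
In $\cC/\pi$ we have $\bar R_m=\omega^m-\bar c_mE_m$. For $h\ge2$, we have $\bar c_0=-1$, $\bar c_{h-1}=-\bar b$, and the other $\bar c_m$ vanish. The $\omega^m$ with $0\le m<h$ are distinct unless $h=p$. In that case the only coincidence is $\omega^0=\omega^{p-1}$, and $\bar R_0-\bar R_{p-1}=E_0-\bar bE_{p-1}$. So the $\bar R_m$ are independent, and $\cC/\sum OR_m$ is free. By Lemma \ref{relations}, the elements of $\cC/\pi$ which vanish on $M/\pi$ are exactly the combinations of the $\bar R_m$. All three claims follow by comparing coefficients in our basis.
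\end{proof}

\begin{lemma}\label{kernel}
Let $\eta=\kappa^j\theta$, where $0\le j<h$ and $\theta$ is a power of $\omega$. If $\theta=1$, assume that $p^{j+1}$ is not a root of \eqref{hecke}. Then the image of $z\in M$ lies in $H^1_f(T\eta^{-1})$ if and only if
\[
\langle\eta,z\rangle=0\quad(\text{if }\theta\neq1),\qquad\qquad\langle E_j,z\rangle=0\quad(\text{if }\theta=1).
\]
\end{lemma}

\begin{proof}
The assumptions give $\Dc(V^*(1)\eta)^{\varphi=1}=0$. So $H^1_f(V\eta^{-1})$ equals $H^1_g(V\eta^{-1})$, the kernel of the dual exponential. We use the reciprocity law of Cherbonnier-Colmez \cite[IV.2.1]{CC}, in the form \cite[Theorem II.6]{Be1}. It says that the dual exponential of the image of $z$ in $H^1(\Q_p(\mu_p),V(-j))$ is $p^{-1}$ times the coefficient of $t^j$ in $\varphi^{-1}(z)\in\Q_p(\mu_p)((t))\otimes\Dc(V)$. Here $\varphi^{-1}(X)=\zeta e^{t/p}-1$, with $\zeta$ a primitive $p$-th root of unity.

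There is a $\Gamma$-equivariant identification $L[[t]]\otimes\bN=L[[t]]\otimes\Dc(V)$ \cite[II.2.1, III.2.1]{Be2}. As $\nu_i$ is invariant modulo $t^h$, it is congruent modulo $t^h$ to some $d_i\in\Dc(V)$, and $d_1,d_2$ is a basis. Since $t^h$ divides $\varphi^{-1}(Q)$, formula \eqref{z} gives
\[
\varphi^{-1}(z)\equiv\Big(\int\zeta^xe^{tx/p}\,d\mu_z\Big)(d_1+ad_2)\pmod{t^h}.
\]
So the condition is that the $\theta$-component of $\int\zeta^xx^j\,d\mu_z\in\Q_p(\mu_p)\otimes L$ vanishes. For $\theta\ne1$, this component is a nonzero multiple of a Gauss sum times $\langle\eta,z\rangle$. For $\theta=1$ we take the trace, which by Lemma \ref{relations} is
\[
\langle(p-1)p^jE_j-\kappa^j,z\rangle=(p^{j+1}-a+bp^{h-1-j})\langle E_j,z\rangle .
\]
The first factor is nonzero by assumption.
\end{proof}

\subsection{Comparison of the local conditions}
For a twist $(j,\chi)$ over $\Q_p$, write $\chi|_{I_p}=\omega^{-s}$. Call the twist \emph{exceptional} if $\chi$ is ramified and $j+s\equiv m\pmod{p-1}$ for some $1\le m\le k-3$.

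\begin{proposition}\label{ss}
Assume {\rm[$p$-ss]}. If the twist is not exceptional, then $\cF_p(W_1)=\cF_p(W_2)$. If it is exceptional, then $\cF_p(W_1)=\cF_p(W_2)$ if and only if \eqref{ap} holds. Exceptional twists exist if and only if $e\le k-3$.
\end{proposition}

\begin{proof}
The possible $s$ are the multiples of $e$, and the nonzero values of $|m-j|$ are $1,\dots,k-3$, all less than $p-1$. This gives the last statement.

Write $W_i=T(a_i,b_i)\eta^{-1}$ with $\eta=\kappa^j\omega^s$. Here $a_i=ua_p(f_i)$ for a root of unity $u$ independent of $i$. By Lemma \ref{rigid} we may assume that $\Phi$ is the isomorphism of Lemma \ref{wach}. Then $M_1/\pi^r=M_2/\pi^r$ by \eqref{control}, compatibly with the maps to $H^1(W_i/\pi^r)$. Each $C\in\cC$ defines the same linear form modulo $\pi^r$ for $i=1,2$.

\smallskip
\noindent\underline{Case 1}: $\chi$ is unramified. By \eqref{dual} we may replace $W_i$ by $W_i^*(1)$, which replaces $j$ by $k-2-j$. So assume $j\ge(k-2)/2$. The roots of \eqref{hecke} have complex absolute value $p^{h/2}<p^{j+1}$, and Lemma \ref{kernel} applies. By Corollary \ref{indep}(1), $E_j$ induces a surjection $H^1(W_i)\to O$ with kernel $H^1_f(W_i)$. Hence $\cF_p(W_i)$ is the kernel of its reduction modulo $\pi^r$, which is independent of $i$.

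\smallskip
\noindent\underline{Case 2}: $\chi$ is ramified and the twist is not exceptional. The same argument applies to the form $\eta$, which is nonzero modulo $\pi$ by Corollary \ref{indep}(2).

\smallskip
\noindent\underline{Case 3}: the twist is exceptional. Then $\eta=\omega^m(1+py)^j$ and $\kappa^m=\omega^m(1+py)^m$. Put $J=(\eta-\kappa^m)/p\in\cC$. By Lemma \ref{relations}, as linear forms on $M_i$,
\begin{equation}\label{key}
\eta=c_{m,i}E_m+pJ,\qquad J\equiv(j-m)\,\omega^my\pmod p ,
\end{equation}
where $c_{m,i}=a_i-p^m-b_ip^{h-1-m}\in\pi O$. Note that $j-m$ is a unit.

On $(\gamma-\eta(\gamma))M_i$ the form $\eta$ vanishes, and $E_m$ takes values in $pO$ because $\kappa^m\equiv\eta\pmod p$. By \eqref{key}, $J$ takes values in $\pi O$ there. So $(E_m,J)$ induces a map $H^1(W_i)/\pi\to\F^2$. It is onto by Corollary \ref{indep}(3), hence an isomorphism.

Choose $w_1,w_1'\in M_1$ on which $(E_m,J)$ takes the values $(1,0)$ and $(0,1)$. Lift their classes modulo $\pi^r$ to $M_2$. After a change by a matrix congruent to $1$ modulo $\pi^r$, we get $w_2,w_2'\in M_2$ with the same values. The images of $w_i,w_i'$ form a basis of $H^1(W_i)$, and the two bases agree in $H^1(W_i/\pi^r)$. By \eqref{key} and Lemma \ref{kernel}, $H^1_f(W_i)$ is the saturated line through $pw_i-c_{m,i}w_i'$. Thus the local conditions agree if and only if
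\[
[c_{m,1}:p]\equiv[c_{m,2}:p]\pmod{\pi^r}.
\]
The elements $(a_i-c_{m,i})/p=p^{m-1}+b_ip^{h-2-m}$ are integral and congruent modulo $\pi^r$. So this is equivalent to $[a_1:p]\equiv[a_2:p]$, that is, to \eqref{ap}.
\end{proof}

\section{Bloch-Kato Selmer companion forms}\label{secmain}

We can now prove the main result.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $n\ge2$ be prime to $p$, and put $e=(p-1)/\gcd(n,p-1)$. Let $f_1,f_2$ be newforms of weight $k\ge2$, and let $\Phi:T_1/\pi^r\to T_2/\pi^r$ be a $G_\Q$-isomorphism. Assume {\rm(H)}, and either {\rm[$p$-ord]} or {\rm[$p$-ss]}. The following are equivalent.
\begin{enumerate}
\item For every split number field $F$, every $\chi:G_F\to\mu_n$ and every $0\le j\le k-2$, the map $\Phi$ induces an isomorphism
\[
S_\BK(F,T_1\chi\kappa^{-j}/\pi^r)\cong S_\BK(F,T_2\chi\kappa^{-j}/\pi^r).
\]
\item In case {\rm[$p$-ord]}, condition {\rm(P-ord)} holds. In case {\rm[$p$-ss]}, either $k\le e+2$ or $[a_p(f_1):p]\equiv[a_p(f_2):p]\pmod{\pi^r}$.
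\end{enumerate}
In particular, for $n=2$, condition {\rm(2)} implies that $f_1$ and $f_2$ are $\pi^r$-Selmer companion.
\end{theorem}

\begin{proof}
By Propositions \ref{ord} and \ref{ss}, (2) says that $\cF_p(W_1)=\cF_p(W_2)$ for all twists over $\Q_p$. Together with Lemma \ref{away}, this implies (1).

Suppose that (2) fails. After exchanging the forms if necessary, there are a twist over $\Q_p$ and a class $c\in\cF_p(W_1)\setminus\cF_p(W_2)$. By the Grunwald-Wang theorem, $\chi$ extends to a character $G_\Q\to\mu_n$. Put $B=W_1/\pi^r$, let $B^D$ be its Cartier dual, and let $S$ be the set of primes dividing $pN_1N_2$. By weak approximation and Krasner's lemma, choose a split field $F_0$ of degree $p^r$ which is totally ramified at some prime unramified in $\Q(B^D)$.

We claim that some $x\in H^1(F_0,B)$ restricts to $c$ at each place above $p$, and to $0$ at the other places above $S$. By Poitou-Tate duality \cite[\S9.2]{NSW}, it suffices to check that this family is orthogonal to every $x'\in H^1(F_0,B^D)$ which is locally trivial outside $S$. By Chebotarev's theorem, $x'$ is inflated from $\mathrm{Gal}(F_0(B^D)/F_0)=\mathrm{Gal}(\Q(B^D)/\Q)$. So it is the restriction of a class over $\Q$. The local pairings at the $p^r$ places above $p$ are then all equal, and their sum is zero since $p^r$ kills $B$. This proves the claim.

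Let $S'$ be the finite set of primes outside $S$ above which $x$ or $\chi$ is ramified. By weak approximation again, choose a split field $F_1$ all of whose completions above $S'$ are so large that $x$ becomes locally trivial above $S'$ over $F=F_0F_1$. The field $F$ is split. The restriction of $x$ to $F$ lies in $S_\BK(F,W_1/\pi^r)$ but not in $S_\BK(F,W_2/\pi^r)$. So (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $n=2$, so that $e=(p-1)/2$. The weight is even, so in the ordinary case $\overline T_i'$ is ramified and $\Phi$ respects the lines. In case (1), no $\bar\xi_i$ or $\bar\xi_i^*$ is trivial. Case (2) is immediate. In case (3) we have $k-2<e$. The forms are both ordinary or both non-ordinary, according as $\overline T_1|_{G_p}$ is reducible or not. They can be doubly anomalous only if $k=2$, and condition (2) of the theorem holds by Remark \ref{explicit}.
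\end{proof}

\begin{rem}
We check the inclusion claimed in Remark \ref{correction}. In the ordinary cases of \cite[Theorem 3.10]{JMS}, $\overline T_i'$ is ramified and $k-2<e$. So $\bar\xi_i=1$ forces $j=0$ and $d(\xi_i)=[1:0]$. Their case [$p$-good] is covered by Remark \ref{explicit}, without their restriction $k\ne3$. In their case [$p$-general], hypothesis (A) gives $\bar\xi_i^*(\sigma)\ne1$ for every twist, so [$p$-ord] and (P-ord) hold. In the non-ordinary case, $k\le e+2$ means $p\ge2k-3$.
\end{rem}

\section{Examples}\label{secex}

Here $n=2$ and $r=1$. Let $K=\Q(\sqrt{-7})$, with quadratic character $\chi_K$, and let $p\ge5$ be inert in $K$. Define a Hecke character of conductor $(\sqrt{-7})$ by $\Psi((x))=x$ whenever $x$ is a nonzero square modulo $\sqrt{-7}$. Let $g_k$ be the newform of weight $k$ attached to $\Psi^{k-1}$. It has level $49$ and trivial nebentypus for even $k$, and level $7$ and nebentypus $\chi_K$ for odd $k$. In both cases $a_p(g_k)=0$.

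\begin{proposition}\label{exist}
Let $k\in\{p,p+1\}$, and let $\bar\rho$ be the residual representation of $g_k$. There are infinitely many primes $\ell\equiv1\pmod p$ such that $\bar\rho(\mathrm{Frob}_\ell)$ has distinct eigenvalues and the following holds. Some newform $f$ of weight $k$, unramified outside $7\ell$, has the same nebentypus and residual representation as $g_k$, and
\[
0<v(a_p(f))\le1/(p-1).
\]
\end{proposition}

\begin{proof}
The characters $\omega_2^{k-1}$ and $\omega_2^{p(k-1)}$ remain distinct on the inertia group of $\Q_p(\mu_p)$, as $p+1\nmid2(k-1)$. So $\bar\rho$ is absolutely irreducible over $\Q_p(\mu_p)$, and hence over $\Q(\mu_p)$. Its trace zero adjoint is
\[
\ad=\chi_K\oplus\mathrm{Ind}_K^\Q\,\bar\Psi^{(1-p)(k-1)} .
\]
Since $\bar\Psi^{p^2-1}=1$, this is also the residual adjoint of $g_{k'}$, where $k'=p+3-k\in\{2,3\}$.

The spaces $S_2(\Gamma_0(49))$ and $S_3(\Gamma_0(7),\chi_K)$ are spanned by $g_2$ and $g_3$. As $p\nmid 7\cdot k'!$ and the residual representation is absolutely irreducible over $\Q(\mu_p)$, the minimal Fontaine-Laffaille deformation ring of $g_{k'}$ with fixed determinant is the Hecke algebra of this space (\cite{Wi,TW} and \cite[\S3]{DFG}). So it is $O$, and its tangent space is zero. Next, $I_7$ acts on $\ad$ through a group of order two, and Frobenius acts by $\pm1$ on the line $\ad^{I_7}$. Since $7\not\equiv\pm1\pmod p$, every class in $H^1(\Q_7,\ad)$ is unramified. Therefore the group $\mathcal S$ of classes in $H^1(\Q,\ad)$ which are unramified outside $7p$ and trivial at $p$ is zero.

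In the Greenberg-Wiles formula \cite[Theorem 2.19]{DDT} for $\mathcal S$, only the real place contributes. It shows that the dual Selmer group is a line, spanned by some $x\in H^1(\Q,\ad(1))$. There are infinitely many primes $\ell\equiv1\pmod p$ such that $\bar\rho(\mathrm{Frob}_\ell)$ has distinct eigenvalues and $x_\ell\neq0$ \cite[proof of Theorem 2.49]{DDT}. Let $\mathcal S_\ell$ be obtained from $\mathcal S$ by dropping the condition at such an $\ell$. This kills the dual Selmer group and adds $\dim H^0(\Q_\ell,\ad(1))=1$ to the formula. Hence $\mathcal S_\ell=0$.

Let $\vartheta$ be a Dirichlet character of conductor $\ell$ and order $p$. By Carayol's lemma \cite[Proposition 3]{Ca}, for $p\ge5$ the nebentypus of a form giving rise to $\bar\rho$ may be replaced by any congruent character modulo the level. Apply it to $g_k$, at $\ell$ times its level, to multiply the nebentypus by $\vartheta^2$. Twist the resulting form by $\vartheta^{-1}$, and call the associated newform $f$. After enlarging $O$, the representations $\rho_f$ and $\rho_{g_k}$ lift $\bar\rho$ and have the same determinant. The group $I_\ell$ acts on $\rho_f$ with characters $\vartheta^{\pm1}$.

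Let $s\ge1$ be maximal such that these representations are isomorphic modulo $\pi^s$. Then $\rho_f$ is unramified at $\ell$ modulo $\pi^s$, so $v(\pi^s)\le1/(p-1)$. Write $\rho_f\equiv(1+\pi^sc)\rho_{g_k}\pmod{\pi^{s+1}}$. The class of $c$ in $H^1(\Q,\ad)$ is nonzero and unramified outside $7p\ell$. As $\mathcal S_\ell=0$, it is nonzero at $p$. By Schur's lemma the two representations of $G_p$ are not isomorphic modulo $\pi^{s+1}$. Now $f$ is non-ordinary because $\bar\rho|_{G_p}$ is irreducible, and Lemma \ref{wach} gives $a_p(f)\not\equiv0\pmod{\pi^{s+1}}$.
\end{proof}

\begin{theorem}\label{counter}
Let $k=p+1$, $f_1=g_k$, and let $f_2=f$ be as in Proposition \ref{exist}. Then {\rm(H)} holds. However, for every quadratic character $\chi$ of $G_\Q$ ramified at $p$,
\[
\dim_\F S_\BK(\Q,T_1\chi/\pi)-\dim_\F S_\BK(\Q,T_2\chi/\pi)=\pm1 .
\]
In particular $f_1$ and $f_2$ are not $\pi$-Selmer companion.
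\end{theorem}

\begin{proof}
A generator of tame inertia at $7$ acts on $\bar\rho$ with eigenvalues $\pm\sqrt{-1}$, and Frobenius exchanges the eigenlines. So $\bar\rho|_{G_7}$ is irreducible. At $\ell$, the character $\bar\omega$ is trivial, and the eigenvalues of Frobenius are distinct with product $1$, hence are not $\pm1$. Thus (H)(b) holds at $7$ and at $\ell$.

Let $B=T_1\chi/\pi$. Its determinant is $\bar\omega$, so $B\cong B^*(1)$ by an alternating pairing. The plane $H^1(\Q_p,B)$ therefore has a nondegenerate symmetric pairing, with at most two isotropic lines.

The twists $(0,\chi)$ and $(p-1,\chi)$ both have reduction $B$. Both are exceptional, with $m=(p-1)/2\ge2$. For $f_1$ we have $v(c_m)=m>1$, and for $f_2$ we have $v(c_m)<1$. By \eqref{key}, for either twist the local condition in $H^1(\Q_p,B)$ is
\[
\cF_1=\ker(\omega^my)\ \text{ for }f_1,\qquad\cF_2=\ker(E_m)\ \text{ for }f_2 .
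\]
These lines are distinct. Since $(T_i\chi)^*(1)=T_i\chi\kappa^{1-p}$, formula \eqref{dual} gives $\cF_i^\perp=\cF_i$. So they are the two isotropic lines.

We finish with the parity argument of Mazur-Rubin \cite{MR2}. By Lemma \ref{away} the conditions away from $p$ are the same for both forms. They are self-dual, since they are unramified conditions outside $7\ell$, and $H^1(\Q_7,B)=H^1(\Q_\ell,B)=0$. Let $\mathcal R$ be the group of global classes satisfying them. By Poitou-Tate duality, the image of $\mathcal R$ in $H^1(\Q_p,B)$ is its own annihilator, so it is $\cF_1$ or $\cF_2$. One Selmer group is therefore $\mathcal R$, and the other has codimension one in it.
\end{proof}

\begin{example}\label{weightp}
Take $k=p$, $f_1=g_p$ and $f_2=f$ as in Proposition \ref{exist}. These forms are non-ordinary and congruent, their levels are prime to $p$, and $k\le p\le2k-5$. The two sides of \eqref{ap} reduce to $[0:1]$ and $[1:0]$. By Proposition \ref{ss}, the local conditions at $p$ differ for $j=0$ and any quadratic $\chi$ ramified at $p$. This contradicts the identification deduced in \cite{JMS} from Lemma 3.8 and Proposition 3.9 of that paper.
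\end{example}

The last two examples are local, and $p$ is any odd prime. They show that at both boundaries of Theorem \ref{main}, equality of the Hecke polynomials no longer forces the local conditions to agree. We give no criterion in these cases.

\begin{example}[Weight $p+2$]
Let $O=\Z_p$, and let $T$ be a crystalline lattice with weights $0,p+1$ and polynomial $Y^2+bp^{p+1}$, where $-b$ is a non-square modulo $p$. The semisimplification of $\overline T(-1)$ is unramified, as $\omega_2^{p+1}=\bar\omega$. Frobenius has determinant $b$ on it, and trace zero because $T\otimes\Q_p$ is isomorphic to its unramified quadratic twist. So $\overline T$ is irreducible with endomorphism field $\F_{p^2}$, and $H^1(\Q_p,\overline T)$ is a line over $\F_{p^2}$. Any non-scalar automorphism $\Phi$ of $\overline T$ moves the $\F_p$-line $\cF_p(T)$.
\end{example}

\begin{example}[The doubly anomalous case]
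Let $O$ be ramified over $\Z_p$, and let $\lambda\ne1$ be unramified with $\lambda\equiv1\pmod{p^2}$. Take $T''=O(\lambda)$, $T'=O(\lambda^{-1}\kappa^p)$ and the trivial twist. Then $d(\xi)=[1:0]$, while $d(\xi\xi^*)\equiv[0:1]\pmod\pi$. By duality, the reductions of extension classes of $T''$ by $T'$ form the annihilator of $t(\xi\xi^*)$. Let $c$ generate $H^1(\Q_p,T'')_{\rm tors}$. By Lemma \ref{tors} there is an extension class $\beta$ such that $\beta\cup c$ generates $H^2(\Q_p,T')\cong O/p$.

Let $T_1$ be the split extension and $T_2$ the one with class $\pi\beta$. They are isomorphic modulo $\pi$. As $\pi\beta\cup c\neq0$, the class $c$ does not lift to $H^1(\Q_p,T_2)$. By \eqref{pre}, the image of $\cF_p(T_i)$ in $H^1(\Q_p,T''/\pi)$ is nonzero for $i=1$ and zero for $i=2$.
\end{example}

\begin{thebibliography}{BKNO}
\bibitem[AJS]{AJS} Abhishek, S. Jha, S. Shekhar, \emph{2-Selmer companion modular forms}, arXiv:2506.23805.
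\bibitem[Be1]{Be1} L. Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. Kato (2003), 99--129.
\bibitem[Be2]{Be2} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. 140 (2004), 1473--1498.
\bibitem[BLZ]{BLZ} L. Berger, H. Li, H. J. Zhu, \emph{Construction of some families of 2-dimensional crystalline representations}, Math. Ann. 329 (2004), 365--377.
\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem[BKNO]{BKNO} A. Burungale, S. Kobayashi, K. Nakamura, K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.
\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. 59 (1989), 785--801.
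\bibitem[CC]{CC} F. Cherbonnier, P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999), 241--268.
\bibitem[DDT]{DDT} H. Darmon, F. Diamond, R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press.
\bibitem[DFG]{DFG} F. Diamond, M. Flach, L. Guo, \emph{The Tamagawa number conjecture of adjoint motives of modular forms}, Ann. Sci. \'Ec. Norm. Sup. 37 (2004), 663--727.
\bibitem[DSW]{DSW} N. Dummigan, W. Stein, M. Watkins, \emph{Constructing elements in Shafarevich-Tate groups of modular motives}, London Math. Soc. Lecture Note Ser. 303 (2003), 91--118.
\bibitem[IM]{IM} A. Iovita, A. Marmora, \emph{On the continuity of the finite Bloch-Kato cohomology}, Rend. Semin. Mat. Univ. Padova 134 (2015), 239--271.
\bibitem[JMS]{JMS} S. Jha, D. Majumdar, S. Shekhar, \emph{$p^r$-Selmer companion modular forms}, arXiv:1806.04944. Statements and numbering refer to the arXiv version.
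\bibitem[LLZ]{LLZ} A. Lei, D. Loeffler, S. L. Zerbes, \emph{Coleman maps and the $p$-adic regulator}, Algebra Number Theory 5 (2011), 1095--1131.
\bibitem[MR1]{MR1} B. Mazur, K. Rubin, \emph{Selmer companion curves}, Trans. Amer. Math. Soc. 367 (2015), 401--421.
\bibitem[MR2]{MR2} B. Mazur, K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. 166 (2007), 579--612.
\bibitem[Min]{Min} Y. Min, \emph{Congruences of first syntomic cohomology groups and Bloch-Kato Selmer groups}, arXiv:2605.09987.
\bibitem[Miy]{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.
\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[PW]{PW} R. Pollack, T. Weston, \emph{Mazur-Tate elements of nonordinary modular forms}, Duke Math. J. 156 (2011), 349--385.
\bibitem[Ru]{Ru} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton, 2000.
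\bibitem[Sc]{Sc} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990), 419--430.
\bibitem[TW]{TW} R. Taylor, A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995), 553--572.
\bibitem[Wi]{Wi} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995), 443--551.
\end{thebibliography}
\end{document}
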